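# Cancelling the vacuum energy with an infinite extra dimension – a toy model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a five-dimensional toy model in which the vacuum energy of matter does not gravitate, whatever its size or sign. Identical copies of four-dimensional matter lie along an infinite extra dimension, and the cosmological counterterm is an integration constant. We prove that regularity along a single curve running to infinity forces this constant to cancel the vacuum energy. No average over the history of the Universe is needed. The only regular maximally symmetric vacuum is flat. The Schwarzschild and radiation-filled Friedmann metrics give exact solutions, and the linearized field of a localized source agrees with general relativity up to exponentially small terms. We also prove, in any dimension, an obstruction to the earlier approach based on a warped time coordinate. Gravity is treated classically, and the observed value of the dark energy is not explained.

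## 1 Introduction

The expansion of the Universe limits the cosmological constant to about $10^{-52}$ m$^{-2}$. Zero-point fluctuations cut off at the Planck scale would contribute about $10^{70}$ m$^{-2}$, and a counterterm removing them must be readjusted at each order of perturbation theory [1].

Tarkowski [2] proposed to hide a Planck-sized constant $\lambda$ in an infinite, unobservable fifth dimension while keeping the classical tests of general relativity. His vacuum is the trapping geometry of Visser [3], supported by a stress–energy tensor matched to $\lambda$ by hand. As we shall see, it has no normalizable massless graviton, and the Schwarzschild and Friedmann metrics proposed in Ref. [2] do not solve the field equations.

Other approaches achieve more, each at a price. The first self-tuning brane models [4] have naked singularities which conceal a tuning [5]. Their holographic successor [6] fixes its integration constants by regularity, but its graviton is not massless. Unimodular gravity [7], also in its brane version [8], makes the counterterm an integration constant and leaves it undetermined. The proposals of Ref. [9] and vacuum energy sequestering [10] do determine it. So does the recent five-dimensional model of Khoury, Muntz and Padilla [11], which is the closest to ours. All of these last use a global constraint involving the whole past and future of spacetime; see also Ref. [12].

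In this paper we obtain the cancellation without a global constraint. To our knowledge, the model is the first in which a local action and a regularity condition fix the counterterm, to all orders in matter loops, while the graviton remains massless.

Several ingredients are borrowed. The multiplier fields come from Refs. [7,10], and matter confined to the leaves of a foliation from Ref. [11]. The Einstein-frame background and its tensor spectrum are known [13], as is the flat form of linear-dilaton backgrounds [14]. What is new is the cancellation mechanism and the four theorems below.

## 2 Generalized field equation

We use natural units and the signature $(-,+,+,+,+)$. Let $\chi$ be a scalar field which has a spacelike gradient and takes every real value. Its level surfaces will be called leaves. We write $v=|\nabla\chi|$, and denote the unit normal, induced metric and extrinsic curvature of a leaf by $u^A$, $\gamma_{\mu\nu}$ and $K_{\mu\nu}$. Set
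$$
s=\operatorname{sech}\chi,\qquad T=\tanh\chi,\qquad \Phi=s^3,\qquad \Phi''=3(4T^2-1)\Phi ,
$$
where a prime on $\Phi$ means $d/d\chi$. With positive constants $\kappa$ and $k$, the action is
$$
\begin{aligned}
S={}&\frac1{2\kappa}\int d^5x\sqrt{-g}\,\big[\Phi R+\Phi''(v^2+k^2)-2\lambda\big]\\
&+\int d\chi\,\Delta(\chi)\int d^4x\sqrt{-\gamma}\,\Big(L_m-V+\frac\beta2R_\gamma\Big)+S_C .
\end{aligned}\tag{1}
$$
The density $\Delta$ is either $\sum_{j\in\mathbb Z}\delta(\chi-j\epsilon)$ (thin leaves) or its average $1/\epsilon$ (a smooth stack).

Each occupied leaf carries a copy of the same four-dimensional matter theory, coupled to $\gamma_{\mu\nu}$ only. As in Ref. [11], matter is quantized while the gravitational fields are classical. Matter loops then generate the same intrinsic functional on every leaf. The vacuum energy $V$ and the induced coefficient $\beta$ include these loops to all orders. The remainder $L_m$ has a stress–energy tensor $\tau_{\mu\nu}$, with trace $\tau$, which vanishes in the vacuum on a flat leaf.

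The last term contains three scalars $C_i$ and three vector densities $\omega_i^A$,
$$
S_C=\sum_{i=1}^3\int d^5x\;C_i\,(O_i-\partial_A\omega_i^A). \tag{2}
$$
Here $O_1=-\sqrt{-g}/\kappa$, $O_2=-\sqrt{-g}\,v\Delta$ and $O_3=\tfrac12\sqrt{-g}\,v\Delta R_\gamma$ are the densities multiplying $\lambda$, $V$ and $\beta$ in (1). Varying $\omega_i$ makes $C_i$ constant. Varying $C_i$ only determines $\partial_A\omega_i^A$, and we impose no condition on the flux of $\omega_i$. The remaining equations therefore depend on three integration constants,
$$
\bar\lambda=\lambda+C_1,\qquad \bar V=V+C_2,\qquad \bar\beta=\beta+C_3 .
$$

The variation of $\Phi R$ gives $\Phi G_{AB}+g_{AB}\nabla^2\Phi-\nabla_A\nabla_B\Phi$. The term $\Phi''\nabla_A\chi\nabla_B\chi$ cancels against the one from the kinetic term, and we obtain
$$
E_{AB}+\bar\lambda g_{AB}=\kappa v\Delta\,S_{AB},\qquad S_{\mu\nu}=\tau_{\mu\nu}-\bar V\gamma_{\mu\nu}-\bar\beta\,G_{\mu\nu}[\gamma], \tag{3}
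$$
where $S_{AB}$ is tangent to the leaves and
$$
E_{AB}=\Phi G_{AB}-\Phi'\big(\nabla_A\nabla_B\chi-g_{AB}\nabla^2\chi\big)+\tfrac12\Phi''(v^2-k^2)g_{AB}. \tag{4}
$$
At a thin leaf, Eq. (3) is the jump condition
$$
\big[\Phi(K_{\mu\nu}-K\gamma_{\mu\nu})-\Phi'v\gamma_{\mu\nu}\big]^+_-=-\kappa S_{\mu\nu}. \tag{5}
$$
Since $\nabla\chi\ne0$, the equation for $\chi$ follows from the others by general covariance.

### 2.1 Cancellation of the vacuum energy

Consider a curve normal to the leaves on which $\chi\to+\infty$ or $\chi\to-\infty$. Let $y$ be its proper length, and define the scale factor $n$ of the leaves by $d\ln n/dy=K/4$. We call a solution *regular* along this curve if the following conditions hold.

**i)** The function $v$ stays between two positive constants. The Riemann tensor and $\nabla_A\nabla_B\chi$ have bounded components in an orthonormal frame containing $u^A$. For thin leaves this is required between the leaves.

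**ii)** The distant leaves are unexcited, in the weak sense that $\tau\to0$.

**iii)** There is no infinite redshift, so $n$ is bounded away from zero. The four-dimensional Planck mass is finite, which means that
$$
M^2=\int n^2\Big(\frac{\Phi}{\kappa v}+\bar\beta\Delta\Big)d\chi \tag{6}
$$
converges.

These conditions do not mention $\lambda$ or $V$. Nor do they require the leaves to be flat, static or symmetric.

**Theorem 1.** *If a solution is regular along one such curve, then $\bar\lambda=\bar V=\bar\beta=0$. Hence the regular solutions for $g$, $\chi$ and matter are the same for all values of $\lambda$, $V$ and $\beta$.*

*Proof.* The tensor $K_{\mu\nu}$ is the tangential part of $\nabla_A\nabla_B\chi/v$, so it is bounded. By the Gauss equation, the curvature of the leaves is bounded too. The functions $\Phi$, $\Phi'$ and $\Phi''$ are $O(e^{-3|\chi|})$.

Across an interval of length $\epsilon$ in $\chi$, the factor $n$ changes by a bounded ratio. If $\bar\beta\neq0$, every distant interval therefore contributes to (6) an amount which has the sign of $\bar\beta$ and is bounded away from zero. Thus $\bar\beta=0$.

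By i), both $E_{AB}$ and the left side of (5) tend to zero along the curve. The $uu$-component of (3) has no source, so $\bar\lambda=0$. The tangential trace of (3) or (5) now gives $\tau-4\bar V\to0$, so $\bar V=0$. These quantities are constants, and so they vanish everywhere.

Conversely, for any $\lambda$, $V$, $\beta$, the choice $C_i=-(\lambda,V,\beta)$ gives the same equations (3). ∎

In four-dimensional unimodular gravity, every value of the integration constant gives a regular de Sitter, flat or anti-de Sitter space. Here the coefficient of $R$ tends to zero far along the extra dimension, and no bounded curvature can balance a leftover vacuum energy there. Since one spacelike curve suffices, the later history of the Universe plays no part.

The argument also has a finite version. If the bounds in i) hold only up to $\chi=L$, with $\bar\beta=0$ and $\tau=0$ there, the same two components give $\bar\lambda,\bar V=O(e^{-3L})$.

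From now on we set $\bar\lambda=\bar V=\bar\beta=0$ and neglect the terms of $L_m$ of higher order in the curvature.

## 3 Solution for an empty space

By inspection of (4), a regular solution with $\tau_{\mu\nu}=0$ is
$$
ds^2=\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad \chi=ky,\qquad M^2=\frac1{8\pi G}=\frac{\pi}{2\kappa k}. \tag{7}
$$
The neglected terms do not contribute on flat leaves, so this solution is exact in the matter loops. We now show that no curved vacuum accompanies it.

**Theorem 2.** *Let $ds^2=n(y)^2\hat g_{\mu\nu}dx^\mu dx^\nu+dy^2$ and $\chi=\chi(y)$, where $\hat R_{\mu\nu}=3H^2\hat g_{\mu\nu}$ and the constant $H^2$ may have either sign. Suppose this is a solution with $\tau_{\mu\nu}=0$, regular towards both ends. Then $H=0$, $n$ is constant and $v=k$.*

*Proof.* We orient $y$ so that $\chi$ increases. In terms of the Einstein-frame metric $\tilde g=s^2g$, the gravitational action is
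$$
\frac1{2\kappa}\int d^5x\sqrt{-\tilde g}\,\big[\tilde R-3(\tilde\nabla\chi)^2-3k^2(1-3\sinh^2\chi)\big]. \tag{8}
$$
This follows from $\sqrt{-\tilde g}\tilde R=\sqrt{-g}\,s^3(R+12T^2v^2)$, which holds up to a divergence.

Write $\tilde g=\rho\,\hat g+d\xi^2$, with $\rho=n^2s^2$ and $d\xi=s\,dy$, and put
$$
X=\rho\cosh\chi,\qquad Y=\rho\sinh\chi .
$$
With a lapse $N$ restored and a dot denoting $d/d\xi$, the Lagrangian is proportional to
$$
(\dot X^2-\dot Y^2)/N+N\big[4H^2\rho-k^2(X^2-4Y^2)\big],\qquad \rho=\sqrt{X^2-Y^2}.
$$
For $N=1$ the equations of motion are
$$
\ddot X=\Big(\frac{2H^2}{\rho}-k^2\Big)X,\qquad \ddot Y=\Big(\frac{2H^2}{\rho}-4k^2\Big)Y, \tag{9}
$$
$$
\dot X^2-\dot Y^2=4H^2\rho-k^2(X^2-4Y^2). \tag{10}
$$
The Wronskian $w=X\dot Y-\dot XY=\rho^2\dot\chi$ is positive and obeys $\dot w=-3k^2XY$. Define $J=\dot Xw+k^2X^2Y$. Then
$$
\dot J=(\ddot X+k^2X)\,w=2H^2Xw/\rho , \tag{11}
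$$
so $J$ is strictly monotonic unless $H=0$.

We next examine $J$ at the two ends. Since $X=n^2s$, the quantity $\alpha=d\ln X/dy=K/2-Tv$ is bounded. We have $\dot X=\alpha X/s$, $\dot Y=T\dot X+svX$ and $w=svX^2$. Hence
$$
J=X^3(\alpha v+k^2T), \tag{12}
$$
and the constraint (10) becomes
$$
\alpha^2-2T\alpha v-s^2v^2+k^2(1-4T^2)=4H^2/n^2. \tag{13}
$$

Suppose that $X$ stays above a positive constant as $\chi\to+\infty$. Then $n\to\infty$, and (13) gives $\alpha(\alpha-2v)\to3k^2$. The function $\alpha$ is bounded and continuous. For all large $\chi$ it must therefore either stay below a negative constant or exceed $2v$. In the first case $X\to0$, contrary to our supposition. In the second case $X\ge\text{const}\cdot e^{2\chi}$. Then $n^2\Phi=Xs^2$ is bounded away from zero and (6) diverges.

Thus $X\to0$ along some sequence with $\chi\to+\infty$. By the symmetry $(\chi,y)\to(-\chi,-y)$, the same holds at the other end. Equation (12) shows that $J\to0$ along both sequences. By (11), $H=0$ and $J\equiv0$.

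After a shift of $\xi$, Eq. (9) now gives $X=X_0\cos k\xi$ on the interval $|k\xi|<\pi/2$. Since $J=X^2(\dot X\dot T-\ddot XT)$, the function $T$ is proportional to $\dot X$ on each half of this interval. The limits $T\to\pm1$ fix $T=\sin k\xi$. Therefore $s=\cos k\xi$, $n^2=X/s=X_0$ and $v=\dot T/s=k$. ∎

Note that the scalar in (8) has an ordinary kinetic term and obeys the null energy condition. The metric $\tilde g$ is singular at $|y|=\infty$. However, it has the causal structure of the flat metric (7), so no signal enters from there.

### 3.1 Confinement of particles

The matter action contains no derivatives across the leaves. No matter particle, massive or massless, can leave its leaf, and the extra dimension is felt only through the gravitational sector.

In Refs. [2,3], particles are instead confined by gravity itself. We now show why that mechanism had to be abandoned. Consider, in any dimension $D\ge5$, the Einstein-frame metric
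$$
ds^2=-n^2dt^2+b^2d\mathbf x^2+h , \tag{14}
$$
where $\mathbf x\in\mathbb R^3$, $(\Sigma,h)$ is a connected manifold without boundary, and $n$, $b$ are smooth positive functions on $\Sigma$. Light of momentum $\mathbf p$ moves on $\Sigma$ in the potential $c^2\mathbf p^2$, where $c=n/b$. A trapping potential thus needs a non-constant $c$. A normalizable massless graviton needs a finite coefficient of its gradient term [16],
$$
Z=\int_\Sigma nb\;d\mathrm{vol}_h<\infty .
$$

Obstructions to a varying $c$ are known in five dimensions [15] and for compact $\Sigma$ [16]. The latter work leaves non-compact $\Sigma$ as a possible loophole. Non-compact spaces with $n=b$ have been treated for particular matter models [17]. The following result needs no assumption on the dimension or symmetry of $\Sigma$. Its proof adapts Yau's arguments on volume growth and on square-integrable subharmonic functions [18].

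**Theorem 3.** *Let the metric (14) obey the null energy condition, with $Z<\infty$. Assume that it has no naked singularity: every future-inextendible null geodesic with fixed $\mathbf x$ and bounded $t$ has infinite affine length. Then $c$ is constant. If all null geodesics with fixed $\mathbf x$ are complete, then $\Sigma$ is moreover compact.*

*Proof.* Put $\hat h=h/n^2$ and $d\mu=(b^3/n)\,d\mathrm{vol}_h$, so that $Z=\int c^2d\mu$. Null geodesics with fixed $\mathbf x$ project to geodesics of $\hat h$. The arc length is $t$ and an affine parameter is given by $d\sigma=n^2dt$.

*Step 1.* Suppose that $\hat h$ is incomplete. Exhaust $\Sigma$ by smooth compact domains $\Omega_j$, and fix a small closed ball $U$. Some curve of finite length leaves every compact set. The shortest geodesics from points of $U$ to $\partial\Omega_j$ therefore have lengths bounded by some $t_0$.

Their affine lengths tend to infinity uniformly as $j\to\infty$. Otherwise, choose a sequence of them with affine lengths at most $\sigma_0$ and with convergent initial data. If the limiting geodesic extended beyond $\sigma_0$, the sequence would stay in a compact set and could not reach $\partial\Omega_j$. So the limit is inextendible, has finite affine length, and has $t\le t_0$. This contradicts the hypothesis.

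*Step 2.* We show that this uniform divergence forces $Z=\infty$. Choose $\ell>0$ such that geodesics of affine length $\ell$ starting in $U$ stay in a compact set. Shrink $U$ so that every minimizing segment with both ends in $U$ has affine length less than $\ell$.

Up to a set of measure zero, $\Omega_j$ is the disjoint union of the minimizing segments normal to $\partial\Omega_j$. On a segment which meets $U$, measure $\sigma$ outwards from its innermost point in $U$, and let $\sigma_j$ be the value at $\partial\Omega_j$. Let $\mathcal A$ be $b^3$ times the $h$-area element of the equidistant hypersurfaces. The segment contributes $\int\mathcal A\,b^{-2}d\sigma$ to $Z$, per unit coordinate area of $\partial\Omega_j$.

The associated null congruence is twist-free, with expansion $\Theta=d\ln\mathcal A/d\sigma$. Three of its principal expansions equal $\theta=d\ln b/d\sigma$. The Raychaudhuri equation and the null energy condition give
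$$
\frac{d\Theta}{d\sigma}\le-\frac{\Theta^2}{D-2},\qquad \frac{d\Theta}{d\sigma}\le-3\theta^2 . \tag{15}
$$
By the first inequality, $\mathcal A^{1/(D-2)}$ is concave. It is positive on $(0,\sigma_j]$, so
$$
-\frac{D-2}{\sigma_j-\sigma}\le\Theta\le\frac{D-2}{\sigma}.
$$
Fix $L>\ell$, and take $j$ so large that $\Theta\ge-1/L$ on $(0,L]$. Then $\mathcal A(\sigma)\le e\,\mathcal A(\ell)$ for $\sigma\le\ell$. The part of the segment lying in $U$ thus contributes at most a constant times $\mathcal A(\ell)/b(\ell)^2$.

The second inequality in (15), together with $2\theta\le3\sigma\theta^2+1/(3\sigma)$, gives
$$
\frac{d}{d\sigma}\ln\frac{\mathcal A}{b^2}=\Theta-2\theta\ \ge\ \frac{d(\sigma\Theta)}{d\sigma}-\frac1{3\sigma}.
$$
Integrating from $\ell$ and using $-1\le\sigma\Theta\le D-2$, we find
$$
\frac{\mathcal A}{b^2}(\sigma)\ge e^{1-D}\Big(\frac\ell\sigma\Big)^{1/3}\frac{\mathcal A}{b^2}(\ell),\qquad \ell\le\sigma\le L .
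$$
Integration over $\sigma$ and over the segments yields
$$
Z\ge C\,(L^{2/3}-\ell^{2/3})\int_Uc^2d\mu ,
$$
with $C>0$ independent of $L$. Hence $Z=\infty$, and this contradiction shows that $\hat h$ is complete.

If $\Sigma$ is non-compact and all the null geodesics are complete, the limiting argument of Step 1 again gives uniform divergence. Then $Z=\infty$ as well, which proves the last statement.

*Step 3.* For a null vector in the $(t,x^1)$-plane, the energy condition reads $\nabla\cdot(nb^3\nabla\ln c)\ge0$, with derivatives taken in the metric $h$. It follows that $\nabla\cdot(nb^3\nabla c)\ge0$. By completeness, there is a compactly supported $\eta$ which equals $1$ on an $\hat h$-ball of radius $R$ and has $|\nabla\eta|_{\hat h}\le1/R$. Multiplying by $\eta^2c$ and integrating by parts gives
$$
\int|\nabla(\eta c)|_{\hat h}^2\,d\mu\le\int c^2|\nabla\eta|^2_{\hat h}\,d\mu\le Z/R^2 .
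$$
Letting $R\to\infty$, we conclude that $c$ is constant. ∎

The vacuum of Ref. [2] has $n^2=1+|\lambda|a^2$, $b=1$ and $h=da^2/n^2$. Accordingly, $Z=\int da=\infty$.

## 4 Schwarzschild metric

The metric proposed for a point mass in Ref. [2] has the lapse $N=[(1-2m/r)(1+|\lambda|a^2)]^{1/2}$, and its spatial part is a direct product. Hence $R_{ar}=-\partial_a\partial_rN/N$ is non-zero for $a\ne0$. The stress–energy tensor assumed there is diagonal, so that metric is not a solution.

In the present model, take
$$
ds^2=\hat g_{\mu\nu}(x)dx^\mu dx^\nu+dy^2,\qquad\chi=ky . \tag{16}
$$
Then $\nabla_A\nabla_B\chi=0$ and $v=k$, so
$$
E_{\mu\nu}=\Phi\hat G_{\mu\nu},\qquad E_{\mu y}=0,\qquad E_{yy}=-\tfrac12\Phi\hat R . \tag{17}
$$
Every Ricci-flat $\hat g$, including the Schwarzschild and Kerr metrics, therefore gives an exact solution. It is regular along each normal curve.

### 4.1 Five tests of general relativity

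Particles, clocks, gyroscopes and light on a leaf couple only to its induced metric, which in (16) is $\hat g$. The redshift, radar delay, light deflection, perihelion precession and geodetic precession thus take exactly their standard values, for every $\lambda$ and $V$.

### 4.2 Field of a localized source

The solution (16) extends along the whole extra dimension. We now place a weak conserved source $\tau_{\mu\nu}(x)$ on the single leaf $y=0$.

Choose the gauge $\chi=ky$. For a four-momentum with $q\equiv p^\mu p_\mu\neq0$, so that $\Box=-q$, the remaining freedom brings the metric to the form
$$
ds^2=(1+2\phi)dy^2+2(\partial_\mu B+W_\mu)dx^\mu dy+(\eta_{\mu\nu}+h_{\mu\nu})dx^\mu dx^\nu .
$$
Here $h_{\mu\nu}=t_{\mu\nu}+2\psi\eta_{\mu\nu}$, the tensor $t_{\mu\nu}$ is transverse and traceless, and $W_\mu$ is transverse. To first order, (4) becomes
$$
\begin{aligned}
E_{\mu\nu}&=\Phi G_{\mu\nu}[\gamma]-\partial_y\big[\Phi(K_{\mu\nu}-K\eta_{\mu\nu})\big]-\Phi(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\phi-\eta_{\mu\nu}\partial_y(\phi\,\partial_y\Phi),\\
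E_{\mu y}&=\Phi(\partial^\nu K_{\mu\nu}-\partial_\mu K)+\partial_y\Phi\,\partial_\mu\phi,\\
E_{yy}&=3\Phi\Box\psi+K\partial_y\Phi-\phi\,\partial_y^2\Phi ,
\end{aligned}
$$
where
$$
K_{\mu\nu}=\tfrac12\partial_yh_{\mu\nu}-\partial_\mu\partial_\nu B-\partial_{(\mu}W_{\nu)},\qquad G_{\mu\nu}[\gamma]=-\tfrac12\Box t_{\mu\nu}-2(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\psi .
$$

Put $f=\partial_y\ln\Phi=-3kT$ and $\mathcal L=-\partial_y^2-f\partial_y$. Note that $f^2/3-\partial_yf=3k^2$. The vector part of the equations gives $W_\mu=0$. The tensor part gives
$$
(\mathcal L+q)\,t_{\mu\nu}=2\kappa\Big[\tau_{\mu\nu}-\frac13\Big(\eta_{\mu\nu}-\frac{p_\mu p_\nu}q\Big)\tau\Big]\delta(y). \tag{18}
$$
With $\Psi=\psi-fB/3$, the scalar parts of the $\mu y$, $yy$ and $\mu\nu$ equations are, respectively,
$$
3\partial_y\psi=f\phi,\qquad k^2\phi=q\Psi,\qquad \partial_yB+fB=2\psi+\phi+\frac{\kappa\tau}{3q}\delta(y).
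$$
Since $f(0)=0$, the first and third imply $k^2B=\partial_y\Psi+\tfrac23f\Psi$. Substituting this back into the third, we obtain
$$
(\mathcal L+4k^2s^2+q)\,\Psi=-\frac{\kappa k^2\tau}{3q}\,\delta(y),\qquad \psi(0)=\Psi(0). \tag{19}
$$

Conjugation by $\Phi^{1/2}$ turns the operators in (18) and (19) into
$$
-\partial_y^2+k^2\big[\zeta^2-l(l+1)s^2\big],\qquad \zeta=\sqrt{\tfrac94+q/k^2},
$$
with $l=3/2$ and $l=-1/2$, respectively. The tensor operator $\mathcal L=-\Phi^{-1}\partial_y\Phi\,\partial_y$ is non-negative. The scalar potential $k^2(9+s^2)/4$ exceeds $9k^2/4$. There are therefore no tachyons.

The solution decaying as $y\to+\infty$ is the Legendre function $P_l^{-\zeta}(T)$. Its value and derivative at the origin [19] give the Green function at coincident points $y=0$,
$$
\frac1{4k}\,\frac{\Gamma\big(\frac{\zeta-l}2\big)\,\Gamma\big(\frac{\zeta+l+1}2\big)}{\Gamma\big(\frac{\zeta-l+1}2\big)\,\Gamma\big(\frac{\zeta+l+2}2\big)} .
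$$
Using $\Gamma(z+1)=z\Gamma(z)$, the scalar and tensor cases become
$$
g_S(q)=\frac1{4k}\left[\frac{\Gamma(\zeta/2+1/4)}{\Gamma(\zeta/2+3/4)}\right]^2,\qquad g_T(q)=\Big(1+\frac{2k^2}q\Big)g_S(q). \tag{20}
$$
Adding $t_{\mu\nu}(0)$ and $2\psi(0)\eta_{\mu\nu}$, we arrive at the following result.

**Theorem 4.** *Up to a gauge transformation, the linearized field on the leaf of the source is*
$$
h_{\mu\nu}=2\kappa\,g_S(q)\Big[\frac{2k^2}{q}\Big(\tau_{\mu\nu}-\frac12\eta_{\mu\nu}\tau\Big)+\tau_{\mu\nu}-\frac13\eta_{\mu\nu}\tau\Big]. \tag{21}
$$

Since $g_S(0)=1/(\pi k)$, the pole of (21) is $16\pi G(\tau_{\mu\nu}-\frac12\eta_{\mu\nu}\tau)/q$, with $G$ as in (7). This is exactly the propagator of general relativity.

By the spectral theorem, $g_S(q)=\int d\nu(m^2)/(q+m^2)$, where $\nu$ is a positive measure supported on $m\ge3k/2$. In the exchange amplitude $\tau^{\mu\nu}h_{\mu\nu}$, the massive spin-two states have the weight $2\kappa(1-2k^2/m^2)\,d\nu$, and the massive scalars have the weight $2\kappa k^2d\nu/(3m^2)$. Both are positive, so no ghost is exchanged.

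For a static point mass $m_0$, Eq. (21) gives
$$
\begin{aligned}
h_{00}&=\frac{2Gm_0}r\Big[1+\pi k\int\Big(\frac2{3k^2}-\frac1{m^2}\Big)e^{-mr}d\nu\Big],\\
h_{ij}&=\frac{2Gm_0}r\Big[1+\pi k\int\Big(\frac1{3k^2}-\frac1{m^2}\Big)e^{-mr}d\nu\Big]\delta_{ij}.
\end{aligned}\tag{22}
$$
For $r\ge1/k$, the relative corrections to the linearized Schwarzschild field are $O(e^{-3kr/2})$. The length $1/k$ can be made microscopic while $G$ is held fixed.

## 5 Cosmology

The cosmological metric of Ref. [2], with scale factor $R(t)$, has
$$
R_{ta}=\frac{3|\lambda|a}{1+|\lambda|a^2}\,\frac1R\frac{dR}{dt}.
$$
With the comoving fluid used there, this component must vanish, which forbids expansion.

Our model does admit expanding solutions. Take the smooth stack with the metric (16), and fill the leaves with radiation, $\tau_{\mu\nu}=\Phi\,\hat\tau_{\mu\nu}(x)$. The total stress–energy tensor is
$$
\tau^{\rm tot}_{\mu\nu}=\int\tau_{\mu\nu}\,\frac{d\chi}\epsilon=\frac\pi{2\epsilon}\hat\tau_{\mu\nu}.
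$$
By (17), Eq. (3) reduces to
$$
\hat G_{\mu\nu}=8\pi G\,\tau^{\rm tot}_{\mu\nu},\qquad \hat R=0 . \tag{23}
$$
The second equation follows from the first, because radiation is traceless. Every radiation-filled Friedmann universe is thus an exact regular solution, with the same $G$ as in (22).

A non-zero dark energy can also be accommodated. Add $\Lambda\Phi(v^2/k^2-3)$ to the square bracket in (1). For the metric (16), this changes (17) into
$$
E_{\mu\nu}=\Phi(\hat G_{\mu\nu}+\Lambda\hat g_{\mu\nu}),\qquad E_{yy}=\Phi\big(2\Lambda-\tfrac12\hat R\big).
$$
Every $\hat g$ with $\hat R_{\mu\nu}=\Lambda\hat g_{\mu\nu}$ is then a solution. The new term is $O(\Phi)$, so Theorem 1 still holds. Matter loops cannot renormalize $\Lambda$, since they give the same intrinsic functional on every leaf.

Finally, consider a phase transition. Suppose that the distant leaves are in the true vacuum, while ours starts in a state of energy density $V+\delta V$. Then $\tau_{\mu\nu}=-\delta V\gamma_{\mu\nu}$ on our leaf, and this excess is a source in (3). Theorem 1 gives $\bar V=0$ throughout, so no vacuum term remains after the transition. In Refs. [10,11], a remainder survives which is proportional to the fraction of the four-volume preceding the transition.

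## 6 Summary

We have built a toy model with an infinite, unobservable extra dimension. Its regular solutions do not depend on the bulk cosmological constant or on the vacuum energy of matter. The counterterm is fixed by a condition along one spacelike curve, without a spacetime average. The only regular maximally symmetric vacuum of the action (1) is flat, the graviton is massless, and the classical tests keep their standard values. We have also shown that, under the null energy condition and without naked singularities, the gravitational trap of Refs. [2,3] excludes a normalizable massless graviton in every dimension.

The model is not a complete solution of the cosmological constant problem, for four reasons.

**i)** The gravitational action is chosen once. The value of $\Lambda$ is protected from matter loops but is not predicted, and loops of $g$ and $\chi$ are not included.

**ii)** We assume that $\chi$ covers the whole real line, with infinitely many copies of matter. The distant copies must occupy the vacuum in which ours ends up.

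**iii)** Gravity becomes strongly coupled at large $|\chi|$, and the higher-curvature terms from matter loops are not suppressed there by $\Phi$. They leave the vacuum (7) intact. Theorem 2 and the results of sections 4 and 5, however, are established only for the two-derivative action.

**iv)** We have not proved nonlinear stability or constructed a matter-dominated era. The model neither replaces dark matter nor removes the initial singularity.
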